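\documentclass{amsart}
\usepackage{amssymb}
\usepackage[top=3cm,left=3.3cm,right=3.3cm,bottom=3cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Wr}{\operatorname{Wr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\hy}{\hat y}

\begin{document}

\title[Sharp bounds for zeros of exceptional polynomials]{Sharp bounds for the zeros of exceptional Jacobi and Laguerre polynomials of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exceptional zeros of the $X_m$-Laguerre and $X_m$-Jacobi polynomials are known to approach the poles of the weight when the degree grows, the codimension $m$ and the parameters being fixed. We replace this limit by an inequality in which nothing is fixed. In the Liouville variable, the exceptional zeros can be paired with the poles at distance less than $\pi/(2\sqrt\Delta)$, where $\Delta>0$ is the gap between the eigenvalue of the polynomial and that of the Darboux seed. The constant $\pi/2$ is optimal in each of the three families. A larger absolute constant takes its place when an endpoint parameter is below $1/2$. Thus the convergence is uniform in $m$, although the Heine--Mehler formula persists only for $m=o(n)$. For systems built by $r$ Darboux steps we show that no absolute constant exists. Away from the endpoints, and for degrees above a multiple of the seed degrees and parameters, the optimal constant lies between $r/2$ and $16r$.
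\end{abstract}

\keywords{Exceptional orthogonal polynomials, zeros, Darboux transformations, Riccati equation, Heine--Mehler formulas, Adler--Moser polynomials.}
\subjclass[2020]{Primary 33C45; Secondary 34M10, 42C05.}
\maketitle

\section{Introduction}

The zeros of the Hermite, Laguerre and Jacobi polynomials are real and simple, and they lie in the interval of orthogonality. Since these polynomials solve second order differential equations, much of what is known about their zeros takes the form of inequalities, valid for every degree and explicit in the parameters \cite[Ch.~VI]{Sz}.

Exceptional orthogonal polynomials are also eigenfunctions of Sturm--Liouville problems, but a finite number $m$ of degrees, the \emph{codimension}, is missing. The first examples appeared in \cite{GKM}. Their link with the Darboux transformation was noticed by Quesne \cite{Qu}, and families of every codimension were found by Odake and Sasaki \cite{OS}. Every exceptional system arises from a classical one by finitely many Darboux steps, and its weight is a classical weight divided by the square of a polynomial $\eta$ of degree $m$ \cite{GGM}. We call the zeros of $\eta$ the \emph{poles}. Besides its \emph{regular zeros} in the interval of orthogonality, an exceptional polynomial has \emph{exceptional zeros} outside it.

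G\'omez-Ullate, Marcell\'an and Milson \cite{GMM} studied three one-step families: the $X_m$-Laguerre polynomials of types I and II, and the $X_m$-Jacobi polynomials. They obtained Heine--Mehler formulas and proved that the exceptional zeros converge to the poles as the degree $n$ tends to infinity. Ho and Sasaki \cite{HS} examined the same zeros numerically, also for growing $m$. Further results on one-step families are in \cite{DL,Ho,LLMS}. For multi-step families, Kuijlaars and Milson \cite{KM}, Bonneux and Kuijlaars \cite{BK} and Bonneux \cite{Bo} showed that a simple pole attracts an exceptional zero, at the rate $O(n^{-1/2})$ in the Hermite and Laguerre cases and $O(n^{-1})$ in the Jacobi case. Simanek \cite{Si} computed the leading terms. In all these convergence theorems the system is fixed, and neither the error terms nor the degree from which they apply are controlled in terms of $m$ and the parameters.

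Our purpose is to remove that restriction. Let $d$ be the distance in the Liouville variable, which is $2\sqrt z$ in the Laguerre case and $\arccos z$ in the Jacobi case, and write $n=m+j$. We prove that the exceptional zeros $z_i$ and the poles $\zeta_i$ of the three families of \cite{GMM} can be labelled so that
\begin{equation}\label{main}
d(z_i,\zeta_i)<\frac{\pi}{2\sqrt\Delta},\qquad
\Delta=\begin{cases}
j+m+\al&\text{type I Laguerre, }\al\ge\frac12,\\
j+\al+1-m&\text{type II Laguerre},\\
(j+\al+1-m)(j+m+\be)&\text{Jacobi, }\be\ge\frac12.
\end{cases}
\end{equation}
This holds for all $m\geq1$ and $j\ge0$, and $\pi/2$ is optimal in each case. For the remaining admissible parameters, \eqref{main} holds with a larger absolute constant whenever $\Delta>0$. For type I we find the optimal constant for every $\al$, and also the form of the Heine--Mehler formula when $m$ grows with $n$. It is natural to expect an absolute constant for multi-step systems as well. In Section~\ref{sec:multi} we disprove this, and we determine the order of growth of the constant in the number of steps, in a range that allows the codimension to be proportional to the degree.

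\section{Exceptional orthogonal polynomials}

Let $I$ be $\mathbb R$, $(0,\infty)$ or $(-1,1)$, and let $p_j$ be $H_j$, $L_j^{(a)}$ or $P_j^{(a,b)}$, with real $a,b$. Put $D=d/dt$. The function $\psi_j=w_{a,b}(t)\,p_j(z(t))$ satisfies $T_0\psi_j=E_j\psi_j$, where $T_0=-D^2+V_0$ and
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|llll}
 & z(t) & w_{a,b}(t) & V_0(t) & E_j\\ \hline
\text{Hermite} & t & e^{-t^2/2} & t^2 & 2j+1\\
\text{Laguerre} & t^2/4 & t^{a+\frac12}e^{-t^2/8} & \frac{t^2}{16}+\frac{a^2-1/4}{t^2} & j+\frac{a+1}2\\
\text{Jacobi} & \cos t & \sin^{a+\frac12}\frac t2\,\cos^{b+\frac12}\frac t2 & \frac{a^2-1/4}{4\sin^2(t/2)}+\frac{b^2-1/4}{4\cos^2(t/2)} & \big(j+\frac{a+b+1}2\big)^2
\end{array}
\]
We measure distances by
\[
d(z,z')=\min\{|t-t'|: z(t)=z,\ z(t')=z'\}.
\]
Let $\Pi$ be the half-plane $\Im t>0$, taken modulo $2\pi$ in the Jacobi case. In the Laguerre and Jacobi cases, $z(t)$ maps $\Pi$ bijectively onto $\mathbb C\setminus\bar I$.

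A \emph{seed of index $m$} is an eigenfunction $\Phi$ of $T_0$ obtained from $\psi_m$ by any, or none, of the substitutions $a\to-a$, $b\to-b$ and, in the Hermite and Laguerre cases, $t\to it$. We normalize it to be real for $z\in I$ and denote its eigenvalue by $\ep$. In a one-step family, $\eta$ is the polynomial factor of $\Phi$, and the exceptional polynomial $\hy_j$ is the polynomial factor of $\Wr[\Phi,\psi_j]$. For the three families considered below, $\eta$ has degree $m$ and no zeros in $\bar I$, and $\hy_j$ has $j$ zeros in $I$ and $m$ zeros outside $\bar I$ \cite[Sections 3--5]{GMM}.

Write $\psi=\psi_j$ and
\[
\Delta=E_j-\ep,\qquad Q=\frac{\psi'}{\psi},\qquad f=\frac\Phi\psi,\qquad u=\frac{f'}f=-\frac{\Wr[\Phi,\psi]}{\Phi\psi}.
\]
The two eigenvalue equations give
\begin{equation}\label{ric}
f''+2Qf'=\Delta f,\qquad u'=\Delta-u^2-2Qu .
\end{equation}
The poles of the weight are poles of $u$, and the exceptional zeros are zeros of $u$. We connect them by following the zeros of $f'+i\kappa f$. Combinations of this kind are familiar from the Hermite--Biehler and Hermite--Poulain theorems \cite{RS}; here \eqref{ric} also controls the speed of the zeros.

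\begin{prop}\label{flow}
Suppose that $\Delta>0$ and that $Q$ is holomorphic in $\Pi$ with $\Im Q<0$. To each zero $\tau\in\Pi$ of $\Phi$ one can assign a simple zero $\tau^*\in\Pi$ of $\Wr[\Phi,\psi]$, in an injective way, so that
\[
\Im\tau^*>\Im\tau,\qquad |\tau^*-\tau|<\frac\pi{2\sqrt\Delta}.
\]
\end{prop}

\begin{proof}
The function $u$ has a simple pole of residue $1$ at $\tau$. For large $\kappa>0$, the equation $u(t)=-i\kappa$ therefore has a unique solution $t(\kappa)=\tau+i/\kappa+O(\kappa^{-2})$ near $\tau$. At any solution in $\Pi$ with $\kappa\ge0$, \eqref{ric} gives
\begin{equation}\label{speed}
\Re u'=\Delta+\kappa^2-2\kappa\Im Q\ \ge\ \Delta+\kappa^2,
\end{equation}
with strict inequality for $\kappa>0$. The implicit function theorem thus continues $t(\kappa)$, with $dt/d\kappa=-i/u'$, and for $\kappa>0$
\[
\Big|\frac{dt}{d\kappa}\Big|<\frac1{\Delta+\kappa^2},\qquad \frac{d}{d\kappa}\Im t=-\frac{\Re u'}{|u'|^2}<0 .
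\]
As $\kappa$ decreases the path rises, and its length is less than
\[
\int_0^\infty\frac{d\kappa}{\Delta+\kappa^2}=\frac\pi{2\sqrt\Delta}.
\]
It stays in a compact subset of $\Pi$, so it continues to $\kappa=0$. Put $\tau^*=t(0)$. Since $u'\ne0$ along the paths, including at $\kappa=0$, the zero $\tau^*$ is simple, and two paths never agree at the same value of $\kappa$.
\end{proof}

To check the hypothesis, let $x_1,\dots,x_j$ be the zeros of $p_j$. In the Laguerre and Jacobi cases, respectively,
\begin{align}
Q&=\frac{2a+1}{2t}-\frac t4+\sum_l\frac{2t}{t^2-4x_l},\label{QL}\\
Q&=\frac{2a+1}4\cot\frac t2+\frac{2b+1}4\cot\frac{t-\pi}2-\sum_l\frac{\sin t}{\cos t-x_l}.\label{QJ}
\end{align}
If $x_l=z(t_l)$ with $t_l$ real, its contribution is $\frac1{t-t_l}+\frac1{t+t_l}$ in \eqref{QL} and $\frac12\cot\frac{t-t_l}2+\frac12\cot\frac{t+t_l}2$ in \eqref{QJ}. Both $1/t$ and $\cot t$ have negative imaginary part for $\Im t>0$. Hence Proposition~\ref{flow} applies if $a\ge-\frac12$ in the Laguerre case, and if $a>-\frac12$ and $b\ge-\frac12$ in the Jacobi case.

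\section{Type I exceptional Laguerre polynomials}

Here $\al>0$, $a=\al-1$ and $\Delta=n+\al$, where $n=m+j$. Up to a constant,
\[
\eta=L_m^{(\al-1)}(-z),\qquad \hy_j=e^{-z}\Wr_z\big[e^z\eta,\,L_j^{(\al-1)}\big].
\]
The poles $0>\zeta_1>\dots>\zeta_m$ and the exceptional zeros $0>z_1>\dots>z_m$ are real \cite{GMM}. Let $\gamma_{\nu,i}$ be the $i$-th positive zero of the Bessel function $J_\nu$, and put
\[
c_\al=\frac\pi2\quad\text{for }\al\ge\tfrac12,\qquad c_\al=\gamma_{\al,1}-\gamma_{\al-1,1}\quad\text{for }0<\al<\tfrac12 .
\]
Note that $c_\al<\gamma_{1/2,1}=\pi$.

\begin{prop}\label{typeI}
For all $\al>0$, $m\ge1$, $j\ge0$ and $1\le i\le m$,
\[
0<\sqrt{|z_i|}-\sqrt{|\zeta_i|}<\frac{c_\al}{2\sqrt{n+\al}} .
\]
Moreover, $c_\al>\pi/2$ for $\al<\frac12$.
\end{prop}

\begin{proof}
For $x>0$ let $g(x)=f(ix/\sqrt\Delta)$, so that $x=2\sqrt{\Delta|z|}$. By \eqref{ric} and \eqref{QL},
\[
g''+2qg'+g=0,\qquad q=\frac d{dx}\log\big|\psi(ix/\sqrt\Delta)\big|>\frac{\al-\frac12}x .
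\]
The Pr\"ufer angle, defined by $\tan\theta=g/g'$, satisfies $\theta'=1+q\sin2\theta$. It crosses the multiples of $\pi/2$ only upwards, so the zeros of $g$ and $g'$ alternate. Let $x_0$ be a zero of $g$, with $\theta(x_0)=0$. While $0<\theta<\pi/2$ we have
\begin{equation}\label{pruefer}
\theta'>1+\big(\al-\tfrac12\big)\frac{\sin2\theta}x .
\end{equation}
If $\al\ge\frac12$, then $\theta$ reaches $\pi/2$ before $x_0+\pi/2$.

Let $\al<\frac12$. The Pr\"ufer angle $\vartheta$ of $x^{1-\al}J_{\al-1}(x)$ satisfies \eqref{pruefer} with equality. The derivative of this function is $-x^{1-\al}J_\al(x)$, so $\vartheta$ passes from $0$ to $\pi/2$ on $[\gamma_{\al-1,1},\gamma_{\al,1}]$. There $\vartheta'<1$, whence $c_\al>\pi/2$. By \cite[Theorem 6.31.3]{Sz}, $|\zeta_1|>\gamma_{\al-1,1}^2/(4m+2\al)$, and so $x_0>\gamma_{\al-1,1}$. The right side of \eqref{pruefer} increases with $x$. Comparing $\theta(x_0+\cdot)$ with $\vartheta(\gamma_{\al-1,1}+\cdot)$, we see that $\theta$ reaches $\pi/2$ before $x_0+c_\al$.

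In both cases each of the $m$ zeros of $g$ is followed, within distance $c_\al$, by its own zero of $g'$. This accounts for all the exceptional zeros.
\end{proof}

The regular zeros are more sensitive to the codimension. Write $F_\nu(z)={}_0F_1(;\nu;z)$, so that $F_{\al+1}(-z)=\Gamma(\al+1)z^{-\al/2}J_\al(2\sqrt z)$.

\begin{prop}[Heine--Mehler formula for growing codimension]\label{HM}
Fix $\al>0$. If $n\to\infty$ and $m/n\to\sigma\in[0,1]$, then, locally uniformly in $\mathbb C$,
\[
\frac{\hy_j(z/n)}{\hy_j(0)}\to\sigma F_{\al+1}(\sigma z)F_\al\big((\sigma-1)z\big)+(1-\sigma)F_\al(\sigma z)F_{\al+1}\big((\sigma-1)z\big).
\]
The limit $F_{\al+1}(-z)$ found in \cite{GMM} is obtained if and only if $m=o(n)$.
\end{prop}

\begin{proof}
By Kummer's transformation, $e^z\eta$ is a multiple of ${}_1F_1(m+\al;\al;z)$. Hence $(n+\al)e^z\hy_j(z)/\hy_j(0)$ equals
\[
(m+\al)\,{}_1F_1(m+\al+1;\al+1;z)\,{}_1F_1(-j;\al;z)+j\,{}_1F_1(m+\al;\al;z)\,{}_1F_1(1-j;\al+1;z).
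\]
If $A_n/n\to A$, then ${}_1F_1(A_n;\nu;z/n)\to F_\nu(Az)$ by dominated convergence in the power series. This gives the limit. Its derivative at $0$ is $(2\sigma-1)/(\al+1)$, which equals that of $F_{\al+1}(-z)$ only for $\sigma=0$.
\end{proof}

\begin{cor}\label{sharpI}
For every $\al>0$ the constant $c_\al$ is optimal, whichever labelling is used.
\end{cor}

\begin{proof}
Take $j=0$ and let $m\to\infty$. After normalization, $\hy_0(z/n)\to F_{\al+1}(z)$ and $\eta(z/n)\to F_\al(z)$. By Hurwitz's theorem, $2\sqrt{\Delta|z_i|}\to\gamma_{\al,i}$ and $2\sqrt{\Delta|\zeta_i|}\to\gamma_{\al-1,i}$. The distance from $\gamma_{\al-1,i}$ to the nearest zero of $J_\al$ is $\gamma_{\al,1}-\gamma_{\al-1,1}$ for $i=1$, and it tends to $\pi/2$ as $i\to\infty$.
\end{proof}

\section{Type II exceptional Laguerre polynomials}

Here $\al>m-1$, $a=\al+1$, $\Delta=j+\al+1-m$, and
\[
\eta=L_m^{(-\al-1)}(z),\qquad \hy_j=z^{\al+2}\Wr_z\big[z^{-\al-1}\eta,\,L_j^{(\al+1)}\big].
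\]
At most one pole is real.

\begin{prop}\label{typeII}
For all $m\ge1$, $\al>m-1$ and $j\ge0$, the exceptional zeros can be labelled so that, with square roots taken in the upper half-plane,
\[
\Im\sqrt{z_i}>\Im\sqrt{\zeta_i},\qquad \big|\sqrt{z_i}-\sqrt{\zeta_i}\big|<\frac\pi{4\sqrt{j+\al+1-m}} .
\]
The constant $\pi/4$ is optimal.
\end{prop}

\begin{proof}
Since $a>0$ and $\Delta>0$, Proposition~\ref{flow} assigns distinct exceptional zeros to the $m$ poles. This proves the inequalities.

For optimality, fix $\rho>1$ and define $c\in(0,2)$ by $\rho=1/c-c/4$. Let $j=m$ and $t_0=c\sqrt m$. The value of $\Phi'/\Phi$ at $t_0$ is continuous in $a\in[m,m+1]$. For $a=m$, $\eta$ is a multiple of $z^m$, and this value is $(m+\frac12)/t_0-t_0/4>0$. For $a=m+1$, $\eta$ is a multiple of $\sum_{l\le m}z^l/l!$, so $\eta_z/\eta<1$ and the value is less than $-(m+\frac12)/t_0+t_0/4<0$. We may therefore choose $a\in(m,m+1)$ with $\Phi'(t_0)=0$.

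Let $m\to\infty$ and put $s=\sqrt m\,(t-t_0)$. Then $\Delta/m\to1$ and, locally uniformly in $s$,
\[
(V_0-\ep)/m\to\rho^2,\qquad (V_0-E_j)/m\to\rho^2-1=:q^2,\quad q>0 .
\]
Thus $\Phi/\Phi(t_0)\to\cosh\rho s$. Also $V_0>E_j$ on $(0,t_0+1)$ for large $m$, so $\psi$ is positive and increasing there. The only such limiting solutions on the real line are the multiples of $e^{qs}$. The normalized Wronskian therefore tends to $e^{qs}(q\cosh\rho s-\rho\sinh\rho s)$, whose zeros satisfy $\Im s\in(\pi/\rho)\mathbb Z$. They are at distance at least $\pi/(2\rho)$ from the zero $i\pi/(2\rho)$ of $\cosh\rho s$. Apply Hurwitz's theorem and let $\rho\to1$.
\end{proof}

\section{Exceptional Jacobi polynomials}

\subsection{Definitions}
Here $a=\al+1$, $b=\be-1$, $\Delta=(j+\al+1-m)(j+m+\be)$, and
\[
\eta=P_m^{(-\al-1,\be-1)}(z),\qquad \hy_j=(1-z)^{\al+2}\Wr_z\big[(1-z)^{-\al-1}\eta,\,P_j^{(\al+1,\be-1)}\big].
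\]
As in \cite[Section 5.2]{GMM}, we assume that $\al+1-m-\be\notin\{0,\dots,m-1\}$ and that one of the following holds:
\[
\text{(A)}\quad \be,\ \al+1-m\in(-1,0);\qquad\qquad\text{(B)}\quad \be,\ \al+1-m\in(0,\infty).
\]
Then $\Delta>0$, except for $j=0$ in case (A).

\subsection{Zeros of exceptional Jacobi polynomials}

\begin{prop}\label{jac1}
If $\be\ge\frac12$, then for all $m\ge1$ and $j\ge0$ the exceptional zeros are simple and can be labelled so that $d(z_i,\zeta_i)<\pi/(2\sqrt\Delta)$. For each $\be>0$, no such bound holds with a constant smaller than $c_\be$. In particular $\pi/2$ is optimal for each $\be\ge\frac12$, and it fails for $0<\be<\frac12$.
\end{prop}

\begin{proof}
The first assertion is Proposition~\ref{flow}. For the second, take $j=0$, so that $\hy_0$ is a multiple of $P_m^{(-\al-2,\be)}$. Put $z=-1+2x/\al$ and let $\al\to\infty$. By their hypergeometric series at $-1$, the normalized polynomials $\eta$ and $\hy_0$ tend to $L_m^{(\be-1)}(-x)$ and $L_m^{(\be)}(-x)$. Moreover $\sqrt\Delta\,|t-\pi|\to2\sqrt{(m+\be)|x|}$. We recover the type I configuration with parameter $\be$ and $j=0$, and the proof of Corollary~\ref{sharpI} applies.
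\end{proof}

\begin{prop}\label{jac2}
There is an absolute constant $C$ such that, for $\be<\frac12$ and $\Delta>0$, the exceptional zeros can be labelled so that $d(z_i,\zeta_i)\le C/\sqrt\Delta$.
\end{prop}

\begin{proof}
Put $s=t-\pi$, with $|\Re s|\le\pi$. We first find an absolute constant $R$ such that, in $\Pi$ and outside the disc $B=\{|s|<R/\sqrt\Delta\}$,
\begin{equation}\label{outB}
Q\text{ is finite and }\Im Q\le\tfrac12\sqrt\Delta .
\end{equation}
If $0<\be<\frac12$, then \eqref{QJ} gives
\[
\Im Q\le\tfrac14\Im\Big(\cot\frac t2-\cot\frac s2\Big)=-\Im\frac1{2\sin s}.
\]
The right side is nonpositive for $|\Re s|\ge\pi/2$ and at most $1/|s|$ otherwise. So $R=2$ will do.

In case (A), $p_j$ is a combination of $P_j^{(a,\be)}$ and $P_{j-1}^{(a,\be)}$, so it has at least $j-1$ zeros in $(-1,1)$. Put $\lambda=j(j+\al+\be+1)$. Then $\lambda-\Delta=(m-\al-1)(m+\be)>0$. For $\delta>0$,
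\[
\frac{p_j(-1-\delta)}{p_j(-1)}={}_2F_1\big(-j,j+\al+\be+1;\be;-\tfrac\delta2\big)=1-\frac{\lambda\delta}{2|\be|}-\cdots,
\]
where all terms after the first are negative. The remaining zero is therefore $-1-\delta$ with $0<\delta<2/\Delta$. Its contribution to \eqref{QJ} is
\[
\cot\frac s2-\frac{\delta\cot(s/2)}{\delta+2\sin^2(s/2)} .
\]
The total coefficient of $\cot\frac s2$ is now $(2\be+3)/4>0$. If $|s|^2\ge\pi^2\delta$, then $|\sin\frac s2|^2\ge\delta$, and so
\[
\Im Q\le\delta\,\frac{|\cos(s/2)|}{|\sin(s/2)|^3}\le\frac{C_0}{\Delta|s|^3}
\]
with an absolute constant $C_0$. This proves \eqref{outB}.

The function $u$ is rational in $e^{it}$ and real for real $t$. Label the roots of $u=-i\kappa$ continuously for $\kappa\in[0,\infty]$, and follow those that start at $\kappa=\infty$ from the poles of $u$ in $\Pi$. They cannot be real for $0<\kappa<\infty$. Outside $B$, the identity in \eqref{speed} and \eqref{outB} give $\Re u'\ge\frac12(\Delta+\kappa^2)$. The part of a path outside $B$ thus has length at most $\pi/\sqrt\Delta$. Hence each path ends within $(\pi+2R)/\sqrt\Delta$ of its starting point, at a zero of $u$ with $\Im t\ge0$. The number of paths ending at a zero is at most its multiplicity.

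Let $t_0\ne\pi$ be a real zero of $u$. Then $Q(t_0)$ is finite and $u'(t_0)=\Delta>0$. The nearby root $t_0-i\kappa/\Delta+O(\kappa^2)$ lies below the axis, so no path ends at $t_0$. At $\pi$ we have $u=0$ and $Q\sim(\be-\frac12)/s$, so $u'(\pi)=\Delta/(2\be)$ by \eqref{ric}. If $\be>0$, no path ends there either, and the $m$ paths give the required labelling.

In case (A) there is one more path, which starts from the point of $B$ corresponding to $-1-\delta$. (If $\eta(-1-\delta)=0$, the two poles of $u$ cancel and the Wronskian vanishes there at least twice; we then regard these two paths as constant.) Of the $m+1$ paths, one ends at $\pi$ and the others end at the $m$ exceptional zeros. If the path ending at $\pi$ is not the additional one, pair its starting point with the end of the additional path. These points are at distance at most $(2\pi+5R)/\sqrt\Delta$.
\end{proof}

Inserting the values of $\Delta$ gives a uniform version of the convergence theorems of \cite{GMM}.

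\begin{cor}
There is an absolute constant $C$ such that, for all $m$, all admissible parameters and $j\ge2$, $\max_i d(z_i,\zeta_i)$ is at most $C/\sqrt n$ for type I, $C/\sqrt j$ for type II, and $C/\sqrt{jn}$ in the Jacobi case.
\end{cor}

\section{Multi-step exceptional polynomials}\label{sec:multi}

\subsection{Definitions}
Let $W$ be the span of $r$ linearly independent seeds, of indices $m_l$ and eigenvalues $\ep_l$. Write $\Wr W$ for the Wronskian of a basis, and put
\[
Ag=\frac{\Wr[W,g]}{\Wr W},\qquad V=V_0-2(\log\Wr W)'',\qquad T=-D^2+V .
\]
Then $TA=AT_0$ \cite{Cr}. If $E$ is not one of the $\ep_l$, then $A$ maps $\ker(T_0-E)$ bijectively onto $\ker(T-E)$. Set
\[
\mu=1+|a|+|b|,\qquad N=\mu+\max_l m_l ,
\]
where absent parameters count as $0$. Let $M=N$ in the Hermite and Laguerre cases and $M=N^2$ in the Jacobi case, so that $|\ep_l|\le3M$.

Up to an elementary factor, $\Wr W$ is a polynomial $\eta(z)$ that does not vanish at the finite endpoints of $I$. Its degree $m$ is at most $rN+r^2$. We assume that the construction yields an exceptional orthogonal system, in the following sense.
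\begin{itemize}
\item The polynomial $\eta$ has no zeros in $\bar I$.
\item For some $\al,\be>-1$ there is a family of real polynomials $y$, omitting exactly $m$ degrees and not vanishing at the finite endpoints, such that each $w_{\al,\be}\,y/\eta$ is an eigenfunction of $T$.
\item For $j>N$, $A\psi_j$ is a multiple of $w_{\al,\be}\,\hy_j/\eta$ for a member $\hy_j$ of this family.
\end{itemize}
This covers the orthogonal Wronskian families of \cite{KM,BK,Bo}. The poles need not be simple, and all counts below are with multiplicity.

\subsection{Scaling limits}
We use the following compactness argument, with $r$ fixed. Consider a sequence of systems and of variables $s=\omega(t-t_0)$, such that $\ep_l/\omega^2\to0$ and $V_0/\omega^2$ tends to a constant $\chi$ locally uniformly in $s\in\mathbb C$. The elements of $W$ solve $\prod_l(T_0-\ep_l)g=0$, an equation that tends to $(D_s^2-\chi)^rg=0$. Choose bases of $W$ whose vectors of first $2r$ Taylor coefficients at $s=0$ are orthonormal. Along a subsequence they converge locally uniformly to a basis of an $r$-dimensional space
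\begin{equation}\label{limit}
W_\infty\subset\ker(D_s^2-\chi)^r,\qquad D_s^2W_\infty\subset W_\infty .
\end{equation}
The Wronskians converge to $\Wr W_\infty\not\equiv0$.

For $\chi=0$ the limits are the polynomials of Adler and Moser \cite{AM}. We estimate them by means of the Gelfand--Dickey equation for a product of two solutions \cite{GD}.

\begin{prop}\label{AM}
Let $U$ be an $r$-dimensional space of polynomials invariant under $D_s^2$. Put $\Theta=\Wr U$ and $S(s,\kappa)=e^{-\kappa s}\Wr[U,e^{\kappa s}]/\Theta$, a monic polynomial of degree $r$ in $\kappa$. Then $\deg\Theta\le r(r+1)/2$. If $\Theta$ has no zeros in $|s|<16r$, all roots of $S(0,\cdot)$ satisfy $|\kappa|\le\frac12$.
\end{prop}

\begin{proof}
If a degree $e\ge2$ occurs in $U$, so does $e-2$. The $l$-th smallest degree is therefore at most $2l-1$, and $\deg\Theta\le r^2-\binom r2=r(r+1)/2$.

After rescaling by $8$, it suffices to show that $S(0,\kappa)\ne0$ for $|\kappa|\ge4$ when $\Theta$ has no zeros in $|s|<2r$. Then $v=-2(\log\Theta)''$ satisfies $|v|\le2$ for $|s|\le r$. The functions $S(s,\pm\kappa)e^{\pm\kappa s}$ solve $g''=(v+\kappa^2)g$. Their Wronskian, computed at $s=\infty$, is $-2\kappa(-\kappa^2)^r$. Hence
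\[
G=\frac{S(s,\kappa)S(s,-\kappa)}{(-\kappa^2)^r}=\sum_{l=0}^rG_l(s)\kappa^{-2l},\qquad G_0=1,
\]
satisfies $G^2=1+(2GG''-G'^2-4vG^2)/(4\kappa^2)$. Let $M_l$ be the maximum of $|G_l|$ on $|s|\le r-l$. Comparing coefficients and using Cauchy's estimates on discs of radius $1$, we get
\[
2M_{l+1}\le\sum_{i=1}^lM_iM_{l+1-i}+\frac{13}4\sum_{i=0}^lM_iM_{l-i},\qquad 0\le l<r .
\]
For $|\kappa|\ge4$, the sums $\Sigma_l=\sum_{i=1}^lM_i|\kappa|^{-2i}$ thus satisfy $2\Sigma_{l+1}\le\Sigma_l^2+\frac{13}{64}(1+\Sigma_l)^2$. By induction $\Sigma_l\le\frac12$, and so $|G(0)-1|\le\frac12$.
\end{proof}

\begin{prop}\label{poles}
In the Hermite and Laguerre cases, every zero $\tau$ of $\eta(z(t))$ satisfies $|\tau|^2\le C_rN$, with $C_r$ depending only on $r$.
\end{prop}

\begin{proof}
Suppose not. In each system of an offending sequence, choose the zero $\tau$ that maximizes $|\Re\tau^2|+|\Im\tau^2|$. Then $|\tau|^2/N\to\infty$. Put $s=c\tau(t-\tau)$, with $c=1$ in the Hermite case and $c=\frac14$ in the Laguerre case. We obtain \eqref{limit} with $\chi=1$, and $t^2-\tau^2\to2s/c$. By Hurwitz's theorem, $g=\Wr W_\infty$ vanishes at $0$ and has no zeros in a half-plane $\pm\Re s\pm\Im s>0$. This half-plane contains half of the imaginary axis.

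The elements of $W_\infty$ have the form $e^sp+e^{-s}\tilde p$ with polynomials $p,\tilde p$. The operator $D_s^2-1$ lowers their degrees by exactly one. So the polynomials $p$ that occur form the space of all polynomials below some degree, and so do the $\tilde p$ that occur with $p=0$. Now $g=\sum_\nu g_\nu(s)e^{\nu s}$, with integers $\nu$ and polynomials $g_\nu$. By the preceding remark, its term of highest frequency $\nu_+$ is the Wronskian of a $D_s$-invariant space, and so $g_{\nu_+}$ is a nonzero constant. Since $g(0)=0$, the lowest frequency $\nu_-$ differs from $\nu_+$.

As $R\to\infty$, the functions $R^{-1}\log|g(Rs)|$ are locally bounded above and tend to $\max(\nu_+\Re s,\nu_-\Re s)$ for $\Re s\ne0$. They are harmonic in the half-plane, so their limit is harmonic there too. This fails on the imaginary axis.
\end{proof}

\subsection{Location of the exceptional zeros}
We need a standard consequence of the Green transform \cite[Ch.~11]{Hi}. Let $g\not\equiv0$ solve $g''=(v-k^2)g$ along a polygonal path that starts at a real point, where $g$ and $g'$ are real. Suppose that $|v|\le k^2/2$ on the path and that its unit tangent $\omega$ has $\Im\omega\ge1/\sqrt2$. The derivative of $\Im(\bar gg')$ along the path is
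\[
-\Im\omega\,|g'|^2+\Im\big(\omega(v-k^2)\big)|g|^2<0 .
\]
Therefore, at the end of the path,
\begin{equation}\label{green}
g\ne0\quad\text{and}\quad\Im(g'/g)<0 .
\end{equation}

Let $\mathcal D$ be the set of $t$ with $\Im t\geq0$ and $\Re t$ in $\mathbb R$, $[0,\infty)$ or $[0,\pi]$, according to the case. For every $z$, either $z$ or $\bar z$ has a preimage in $\mathcal D$.

\begin{prop}\label{local}
There is $L\ge2$, depending only on $r$, with the following property. Let $k^2\ge L^2M$, $k>0$. Let $t_0\in\mathcal D$ be at distance at least $L\mu/k$ from the finite endpoints, with $|t_0|\le k/L$ in the Hermite and Laguerre cases.
\begin{itemize}
\item[(a)] The disc $|t-t_0|\le32r^3/k$ contains at most $r(r+1)/2$ zeros of $\Wr W$.
\item[(b)] If $\Im t_0>0$ and the disc $|t-t_0|<16r/k$ contains no zero of $\Wr W$, then no nontrivial solution of $T\Psi=k^2\Psi$ that is real for $z\in I$ vanishes at $t_0$.
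\end{itemize}
\end{prop}

\begin{proof}
Take a sequence of counterexamples with $L\to\infty$, and put $s=k(t-t_0)$. We obtain \eqref{limit} with $\chi=0$, so Proposition~\ref{AM} applies to $U=W_\infty$. Hurwitz's theorem then rules out a failure of (a).

Suppose that (b) fails. Then $\Theta$ has no zeros in $|s|<16r$, and we may assume that $k\Im t_0\to h\in[0,\infty]$. On $|s|\le r$, $V/k^2$ tends to $-2(\log\Theta)''$, whose modulus is at most $r(r+1)/(15r)^2<\frac12$. If $h<r$, then \eqref{green} on the vertical segment ending at $t_0$ gives $\Psi(t_0)\ne0$, a contradiction.

Let $h\ge r$. Write $\Psi=A\psi$, where $T_0\psi=k^2\psi$ and $\psi$ is real for $z\in I$. After normalization and along a subsequence, $\psi\to c_1e^{-is}+c_2e^{is}\not\equiv0$. If $h<\infty$, the limit is real on $\Im s=-h$, so $|c_2|=e^{-2h}|c_1|$.

If $h=\infty$, we claim that $c_2=0$. Any point $t$ with $s$ bounded can be joined to the real axis by a path as in \eqref{green} on which $V_0=O(k^2/L^2)$. In the Hermite case take the vertical segment. In the Laguerre case take the segment from $\Re t+\Im t$ to $t$. In the Jacobi case, with $\Re t_0\le\pi/2$ by symmetry, descend from $t$ vertically until $\Re t+\Im t\le\pi/2$, and then diagonally to the right. By \eqref{green}, the limit of $\psi$ has no zeros and its logarithmic derivative has nonpositive imaginary part. This proves the claim.

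In both cases $|c_2|\le e^{-2r}|c_1|$. Proposition~\ref{AM} gives $|S(0,-i)|\ge2^{-r}$ and $|S(0,i)|\le(3/2)^r$. Since $e^2>3$,
\[
k^{-r}\Psi(t_0)\to c_1S(0,-i)+c_2S(0,i)\ne0,
\]
again a contradiction.
\end{proof}

We can now prove an inclusion theorem of Gershgorin type.

\begin{prop}\label{gersh}
There are constants $K$ and $L$, depending only on $r$, with the following property. Let $j\ge KN$ and $k=\sqrt{E_j}$. Let $\Omega$ be the union of the closed $d$-balls of radius $16r/k$ about the poles and of radius $L\mu/k$ about the finite endpoints of $I$.
\begin{itemize}
\item[(i)] All exceptional zeros of $\hy_j$ lie in $\Omega$, and each component of $\Omega$ contains as many exceptional zeros as poles.
\item[(ii)] A component without an endpoint contains at most $r(r+1)/2$ poles and has diameter at most $32r^3/k$. A component with an endpoint lies within $(L\mu+32r^3)/k$ of it.
\end{itemize}
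\end{prop}

\begin{proof}
Take $L$ from Proposition~\ref{local}. For $K$ large we have $k^2\ge L^2M$. In the Hermite and Laguerre cases, Proposition~\ref{poles} also gives $|t|\le k/L$ on $\Omega$.

Consider a connected union of balls about poles, one of which lies outside the endpoint balls. If it contained more than $r(r+1)/2$ poles, then more than $r(r+1)/2$ of them would lie within $16r^2(r+1)/k\le32r^3/k$ of that pole. This contradicts Proposition~\ref{local}(a), and (ii) follows. In the Jacobi case, for $K$ large, no component meets both of the rays $(-\infty,-1]$ and $[1,\infty)$, whose distance is $\pi$.

Fix a component $\Gamma$. We deform $\hy_j$ by raising the eigenvalue. For $k'\ge k$ we choose a real solution $\Psi$ of $T\Psi=k'^2\Psi$ as follows. In the Hermite case, it has the same Cauchy data at $0$ as $A\psi_j$. In the other cases, it is the Frobenius solution with the same leading term as $A\psi_j$ at an endpoint $e$; this exists because $\al,\be>-1$. In the Jacobi case we choose $e$ so that $\Gamma$ avoids the ray issuing from the other endpoint. Put $Y_{k'}=\eta\Psi/w_{\al,\be}$. Since $\Psi$ lies in the range of $A$, $Y_{k'}$ is holomorphic at the poles. It is thus a holomorphic function of $z$ near $\Gamma$, real on the real axis and continuous in $k'$, and $Y_k$ is a multiple of $\hy_j$.

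The zeros of $Y_{k'}$ in $I$ are simple, and $Y_{k'}(e)\ne0$. So no zero enters or leaves $\Gamma\setminus\bar I$ through $\bar I$. By Proposition~\ref{local}(b), no zero lies on $\partial\Gamma\setminus\bar I$. The number of zeros of $Y_{k'}$ in $\Gamma\setminus\bar I$ is therefore independent of $k'$, and we compute it by letting $k'\to\infty$ with the system fixed.

By Proposition~\ref{local}(b), these zeros lie within $16r/k'$ of a pole or within $L\mu/k'$ of $e$. Near $e$, in the variable $x=k'\,d(z,e)$ continued analytically, the normalized $Y_{k'}$ tends to $x^{-\nu}J_\nu(x)$ with $\nu=\al$ or $\be$. As a function of $x^2$ this has only simple positive zeros, so the zeros near $e$ are regular. Near a pole write $\Psi=A\psi$ and take a small fixed disc about its preimage. As in the case $h=\infty$ above, $\psi$ has no zeros in the disc and $\psi^{(l)}/\psi\sim(-ik')^l$ uniformly. Hence $A\psi/\psi\sim(-ik')^r$ on the boundary circle. By the argument principle, $Y_{k'}$ and $\eta$ have equally many zeros in the disc. This proves the second assertion of (i).

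It remains to show that $\hy_j$ has at most $m$ exceptional zeros. Let $n$ be its degree. The behaviour at infinity shows that the eigenvalue of a member of degree $n'$ is an increasing linear function of $n'$ in the Hermite and Laguerre cases. In the Jacobi case it is $(n'-m+\frac{\al+\be+1}2)^2$, and $k>m+1$ for $K$ large. So the members of degree less than $n$, of which there are at least $n-m$, have smaller eigenvalues than $\hy_j$. Distinct members have distinct eigenvalues, since their Wronskian vanishes at the endpoints. By Sturm's comparison theorem, $\hy_j$ has at least $n-m$ zeros in $I$.
\end{proof}

\subsection{Optimality}
The factor $r$ in the radius is needed, even in the absence of finite endpoints.

\begin{prop}\label{lower}
For every $r$ and $K$ there are an exceptional Hermite system with $r$ seeds and an index $j\ge KN$ such that some exceptional zero of $\hy_j$ is at distance greater than $r/(2\sqrt{E_j})$ from all the poles.
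\end{prop}

\begin{proof}
Let $q$ be a large integer. Take the seeds $e^{t^2/2}i^{-m_l}H_{m_l}(it)$ with $m_l=2l^2q+l-1$, for $1\le l\le r$. Then $\eta$ is a multiple of the Hermite Wronskian $H_\lambda(it)$, where the partition $\lambda$ has the parts $2l^2q$. This is a multiple of $H_{\lambda'}(t)$, with $\lambda'$ the conjugate partition \cite{FHV}. The parts of $\lambda'$ come in equal pairs, so $\eta$ has no real zeros. Up to an additive constant, $T$ is the operator of the exceptional Hermite system associated with $\lambda'$ \cite{GGrM,KM}.

Fix $\kappa>0$, put $s=2\sqrt q\,t$, and let $q\to\infty$ with $j$ even and $k/(2\sqrt q)\to\kappa$, where $k=\sqrt{E_j}$. Then $j/N\to\kappa^2/r^2$. After normalization, $\psi_j\to\cos\kappa s$, and the $l$-th seed tends to $\cosh ls$ for odd $l$ and to $\sinh ls$ for even $l$. With $s=i\pi/2+\sigma$, the limiting seeds span the same space as the functions
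\[
\sinh\sigma\,(\cosh\sigma-1)^l,\qquad 0\le l<r .
\]

Now put $\sigma=x/\kappa$ and let $\kappa\to\infty$. This space tends to $U=\operatorname{span}(x,x^3,\dots,x^{2r-1})$, and the normalized $\cos\kappa s$ tends to $e^{-ix}$. Here $\Theta$ is a multiple of $x^{r(r+1)/2}$. By homogeneity, $x^rS(x,-i)$ is a polynomial of degree $r$ whose roots have a sum of modulus $r(r+1)/2$. One of them has modulus at least $(r+1)/2$. The conclusion follows from Hurwitz's theorem, on taking first $\kappa$ and then $q$ large.
\end{proof}

\section{Summary and open problems}

For the three families of \cite{GMM}, the convergence of the exceptional zeros to the poles follows from an inequality that is valid for every codimension and every admissible value of the parameters. It holds for every degree, except the lowest in the Jacobi case (A), where the seed lies above the ground state. The constants are optimal for both Laguerre families, and for the Jacobi family when $\be\ge\frac12$. For $\be<\frac12$ we have an absolute constant but have not determined the best one.

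For $r$ Darboux steps and $j\ge KN$, the exceptional zeros away from the endpoints lie within $16r/\sqrt{E_j}$ of the poles, and the factor $16r$ cannot be replaced by $r/2$. Two questions remain open. First, the constants $K$ and $L$ come from a compactness argument and are not explicit, and we do not know whether a bound of this kind holds for all eigenvalues above those of the seeds. Second, Proposition~\ref{gersh} gives a one-to-one pairing only at distance $O(r^3/\sqrt{E_j})$, and it would be interesting to know whether $O(r/\sqrt{E_j})$ can be achieved.

\begin{thebibliography}{99}

\bibitem{AM} M. Adler and J. Moser, On a class of polynomials connected with the Korteweg--de Vries equation, \emph{Comm. Math. Phys.} 61 (1978), 1--30.

\bibitem{Bo} N. Bonneux, Exceptional Jacobi polynomials, \emph{J. Approx. Theory} 239 (2019), 72--112.

\bibitem{BK} N. Bonneux and A. B. J. Kuijlaars, Exceptional Laguerre polynomials, \emph{Stud. Appl. Math.} 141 (2018), 547--595.

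\bibitem{Cr} M. M. Crum, Associated Sturm--Liouville systems, \emph{Quart. J. Math. Oxford} (2) 6 (1955), 121--127.

\bibitem{DL} D. K. Dimitrov and Y. C. Lun, Monotonicity, interlacing and electrostatic interpretation of zeros of exceptional Jacobi polynomials, \emph{J. Approx. Theory} 181 (2014), 18--29.

\bibitem{FHV} G. Felder, A. D. Hemery and A. P. Veselov, Zeros of Wronskians of Hermite polynomials and Young diagrams, \emph{Physica D} 241 (2012), 2131--2137.

\bibitem{GGM} M. A. Garc\'ia-Ferrero, D. G\'omez-Ullate and R. Milson, A Bochner type characterization theorem for exceptional orthogonal polynomials, \emph{J. Math. Anal. Appl.} 472 (2019), 584--626.

\bibitem{GD} I. M. Gelfand and L. A. Dickey, Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations, \emph{Russian Math. Surveys} 30:5 (1975), 77--113.

\bibitem{GGrM} D. G\'omez-Ullate, Y. Grandati and R. Milson, Rational extensions of the quantum harmonic oscillator and exceptional Hermite polynomials, \emph{J. Phys. A} 47 (2014), 015203.

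\bibitem{GKM} D. G\'omez-Ullate, N. Kamran and R. Milson, An extended class of orthogonal polynomials defined by a Sturm--Liouville problem, \emph{J. Math. Anal. Appl.} 359 (2009), 352--367.

\bibitem{GMM} D. G\'omez-Ullate, F. Marcell\'an and R. Milson, Asymptotic behaviour of zeros of exceptional Jacobi and Laguerre polynomials, arXiv:1204.2282; published version in \emph{J. Math. Anal. Appl.} 399 (2013), 480--495.

\bibitem{Hi} E. Hille, \emph{Ordinary Differential Equations in the Complex Domain}, Wiley, 1976.

\bibitem{HS} C.-L. Ho and R. Sasaki, Zeros of the exceptional Laguerre and Jacobi polynomials, \emph{ISRN Math. Phys.} (2012), 920475.

\bibitem{Ho} \'A. P. Horv\'ath, The electrostatic properties of zeros of exceptional Laguerre and Jacobi polynomials and stable interpolation, \emph{J. Approx. Theory} 194 (2015), 87--107.

\bibitem{KM} A. B. J. Kuijlaars and R. Milson, Zeros of exceptional Hermite polynomials, \emph{J. Approx. Theory} 200 (2015), 28--39.

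\bibitem{LLMS} C. Liaw, L. L. Littlejohn, R. Milson and J. Stewart, The spectral analysis of three families of exceptional Laguerre polynomials, \emph{J. Approx. Theory} 202 (2016), 5--41.

\bibitem{OS} S. Odake and R. Sasaki, Infinitely many shape invariant potentials and new orthogonal polynomials, \emph{Phys. Lett. B} 679 (2009), 414--417.

\bibitem{Qu} C. Quesne, Exceptional orthogonal polynomials, exactly solvable potentials and supersymmetry, \emph{J. Phys. A} 41 (2008), 392001.

\bibitem{RS} Q. I. Rahman and G. Schmeisser, \emph{Analytic Theory of Polynomials}, Oxford University Press, 2002.

\bibitem{Si} B. Simanek, Convergence rates of exceptional zeros of exceptional orthogonal polynomials, arXiv:2009.09432.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\end{thebibliography}

\end{document}
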